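# Sharp Analysis of Expectation-Maximization for General Singular Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Expectation-Maximization (EM) algorithm in latent variable models whose Fisher information may be arbitrarily degenerate. We assume only that the complete data follow an analytic curved exponential family. Started in a fixed neighborhood of any parameter that represents the true distribution, EM on $n$ samples reaches Hellinger error of order $n^{-1/2}$ in $o(n)$ steps. At generic such parameters, a single identifiability exponent $\alpha$ governs both accuracy and running time: when $\alpha>1$, EM reaches parameter error $n^{-1/(2\alpha)}$ in order $n^{1-1/\alpha}$ steps. It needs that many steps from an open set of initializations that does not depend on $n$. We apply these results to over-specified Gaussian mixtures with all weights, means and covariances unknown, in any dimension, with any number of true and fitted components and no separation. If the largest number of fitted components sharing a true component is $r\ge2$, the error is of order $n^{-1/(4r)}$, and for almost all weights the iteration complexity is of order $n^{1-1/(2r)}$.

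## 1 Introduction

Latent variable models are often fitted with more components, classes or factors than the data contain. The true distribution is then represented by many parameters, and the Fisher information is singular at those parameters. Estimation becomes less accurate, and the EM algorithm [5], the usual way of fitting these models, becomes slow. Sharp accounts of these two effects exist only for a few special models. This paper gives one for incomplete-data exponential families, the classical setting of EM.

### 1.1 Background and past work

When the Fisher information is nonsingular, EM converges locally at a geometric rate to an estimate with error of order $n^{-1/2}$ [3, 5, 17]. For singular models, sharp results concern symmetric two-component fits. With known variance, EM attains error $n^{-1/4}$ in about $n^{1/2}$ steps [6, 21]. Dwivedi et al. [7], whose paper is our starting point, fitted

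$$\tfrac12\mathcal N(\mu,\sigma^2I_d)+\tfrac12\mathcal N(-\mu,\sigma^2I_d)\tag{1}$$

to standard Gaussian data with $\sigma$ unknown. For $d=1$ they obtained error close to $n^{-1/8}$ after about $n^{3/4}$ steps. They left open asymmetric fits, general mixtures with several extra components, and weakly identifiable models at large.

Later work has gone in two directions. Ho et al. [10] and Ren et al. [18] give general frameworks that turn a population convergence property and a stability bound into a finite-sample guarantee. Both inputs must be established model by model. The other direction concerns gradient EM with many components and known identity covariances. Xu, Fazel and Du [22] treat a single true Gaussian. Zhou et al. [24] prove global convergence for well-separated mixtures, with Kullback–Leibler error of order $n^{-1/2}$ up to logarithms, where the parametric order is $n^{-1}$. Wang, Charisopoulos and Fazel [19] accelerate the local phase at the population level.

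More is known about the maximum likelihood estimate (MLE). Ho and Nguyen [11] expressed its rate for location-scale Gaussian mixtures through a polynomial system, and Manole and Ho [15] gave component-wise rates. Zhang and Zhang [23] recently determined the order of that system. With $k$ fitted and $k_0$ true components, the local rate is $n^{-1/(4(k-k_0+1))}$, up to logarithms. These results do not say whether EM attains this rate, or how long it takes.

### 1.2 Some illustrative examples

Call a parameter a *root* if it represents the true distribution. The *identifiability exponent* at a root is the least $\alpha$ such that, near that root,

$$(\text{distance to the set of roots})^{\alpha}\lesssim\text{Hellinger distance to the truth}.$$

This number is defined without reference to any algorithm. Our results show that it determines the local behavior of EM, as in the following table. In the first three rows the data are standard Gaussian.

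| Fitted model | $\alpha$ | Error | Iterations |
|---|---|---|---|
| Model (1), $d\ge2$ | $2$ | $n^{-1/4}$ | $n^{1/2}$ |
| $\frac13\mathcal N(-2\mu,\sigma^2)+\frac23\mathcal N(\mu,\sigma^2)$ | $3$ | $n^{-1/6}$ | $n^{2/3}$ |
| Model (1), $d=1$ | $4$ | $n^{-1/8}$ | $n^{3/4}$ |
| General Gaussian mixture, largest cluster of size $r\ge2$ | $2r$ | $n^{-1/(4r)}$ | $n^{1-1/(2r)}$ |

In every row, the number of iterations is $n$ times the squared error. For fixed $d$, the first and third rows recover the exponents of [7], without logarithms or slack in the exponent and with a matching bound on the number of steps. The second and fourth rows answer questions raised there.

### 1.3 Our contributions

**Accuracy at every singularity.** Near any root, EM reaches Hellinger error $O(n^{-1/2})$ in $o(n)$ steps (Theorem 1). A stopping rule that does not depend on the model achieves this error. A number of random restarts that does not depend on $n$ removes the need for a good initialization (Corollary 1).

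**Exact iteration complexity.** At generic roots, which include all isolated roots, the optimization error after $t$ steps has order $t^{-1/(2\alpha-2)}$. We prove both the upper and the lower bound for sample EM (Theorem 2). Genericity cannot be dropped.

**General Gaussian mixtures.** We show that $\alpha=2r$ for every choice of weights, and deduce sharp rates for the standard, unconstrained EM algorithm (Theorem 3).

**Notation.** We write $P$ for the true distribution, $P_n$ for the empirical measure and $|\cdot|$ for Euclidean norms. The norm of $L^q(P)$ is $\|\cdot\|_q$, and $\|\cdot\|=\|\cdot\|_2$. The derivative in direction $V$ is $\partial_V$. Throughout, $n\ge n_0$ and

$$\delta\in[1/n,\,1/2],\qquad \varepsilon:=\sqrt{\log(1/\delta)/n}.$$

The constants $c,C,n_0$, and those implicit in $\lesssim$ and $\asymp$, may depend on the model and on the root or sets under discussion. They never depend on $n$, $t$ or $\delta$.

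### 1.4 EM updates for incomplete-data exponential families

The complete data $Y$ have density $\exp\{\langle\eta(\theta),T(Y)\rangle-A(\eta(\theta))\}$ with respect to a fixed measure, where $\theta$ ranges over an open set $\Theta\subset\mathbb R^D$. We assume throughout that:

- the exponential family with sufficient statistic $T$ is minimal;
- $\eta$ is a real-analytic embedding of $\Theta$ into the interior of the natural parameter space, that is, an analytic immersion that is a homeomorphism onto its image.

This covers finite mixtures of regular exponential families with positive weights, latent class models, factor analysis, and mixtures of linear regressions with Gaussian design. It also covers their analytic submodels, such as (1).

We observe only a function $X$ of $Y$, with law $P_\theta$. Given i.i.d. samples $X_1,\dots,X_n$ from $P$, the EM update is

$$\theta^{t+1}=\arg\max_{\theta'\in\Theta}\big\{\langle\eta(\theta'),\tau_n(\theta^t)\rangle-A(\eta(\theta'))\big\},\qquad \tau_n(\theta):=\frac1n\sum_{i=1}^n\mathbb E_\theta[T\mid X_i].\tag{2}$$

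The same sample is used at every step. The set of roots is $\mathcal Z:=\{\theta:P_\theta=P\}$. We assume that it is nonempty and, to exclude a trivial case, that it has empty interior. Let $\rho(\theta):=\operatorname{dist}(\theta,\mathcal Z)$, and let $h(\theta)$ be the Hellinger distance between $P_\theta$ and $P$.

**Organization.** Section 2 states the results, Section 3 explains the analysis, and Section 4 discusses limitations. The proofs are in the appendices.

## 2 Main results

### 2.1 Results for arbitrary roots

**Theorem 1.** *Let $\theta_*$ be any root, $\mathbb B$ a neighborhood of it, and $K\subset\Theta$ a compact set. There are a neighborhood $U$ of $\theta_*$ and a number $N\ge2$, independent of $n$ and $\delta$, such that with probability at least $1-\delta$ the following hold for all $\theta^0\in U$.*

*(a) For $1\le t\le c\,\varepsilon^{-2}$, the iterate $\theta^t$ is uniquely defined, lies in $\mathbb B$, and satisfies*

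$$h(\theta^t)\le C\big(t^{-N/(2N-2)}+\varepsilon\big).\tag{3}$$

*If $\theta_*$ is an isolated root, this holds for all $t\ge1$.*

*(b) Let $\hat t$ be the first $t$ with $|\theta^{t+1}-\theta^t|\le(\log n)^2/n$. Then $\hat t\le Cn/(\log n)^3$ and $h(\theta^{\hat t})\le C\varepsilon$.*

*(c) Every iterate $\theta^t\in K$ with $t\ge C\varepsilon^{-2+2/N}$ satisfies $h(\theta^t)\le C\varepsilon$.*

See Appendix A.2 for the proof. Part (a) has a time horizon because sampling noise can move the iterates slowly along $\mathcal Z$. By part (c), this drift does no harm while the iterates stay in a fixed compact set.

Some condition on the initialization is needed, since mixture likelihoods can have bad local maxima [12]. Random restarts meet it.

**Corollary 1.** *Let $K\subset\Theta$ be a compact set with a root in its interior. Run EM from $m$ independent uniform points of $K$, with the stopping rule of Theorem 1(b). Discard the runs that become undefined, take more than $n$ steps, or stop outside $K$. Let $\hat\theta$ be the remaining output of largest likelihood. Then $h(\hat\theta)\le C\varepsilon$ with probability at least $1-\delta-e^{-cm}$.*

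### 2.2 Sharp rates at generic roots

**Theorem 2.** *There is a dense set of roots, called generic, that contains every isolated root and almost every point of each relatively open subset of $\mathcal Z$ that is an analytic manifold. At a generic root $\theta_*$ there is a least $\alpha$ such that $\rho^\alpha\lesssim h$ near $\theta_*$. It is rational and at least $1$. If $\alpha>1$, the following hold with probability at least $1-\delta$.*

*(a) For all $\theta^0$ and $t$ as in Theorem 1(a), the bound (3) holds with $N=\alpha$, and*

$$\rho(\theta^t)\le C\big(t^{-1/(2\alpha-2)}+\varepsilon^{1/\alpha}\big).\tag{4}$$

*(b) For all $\theta^0$ in a nonempty open set $U_0\subset U$ that does not depend on $n$, $\delta$ or the data,*

$$\rho(\theta^t)\ge c\,t^{-1/(2\alpha-2)}\qquad\text{for }1\le t\le c\,\varepsilon^{-2+2/\alpha}.\tag{5}$$

*If $\alpha=1$, part (a) holds with $e^{-ct}$ in place of the powers of $t$.*

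See Appendices A.3 and B for the proof. For fixed $\delta$ and $\alpha>1$, order $n^{1-1/\alpha}$ steps suffice to reach error of order $n^{-1/(2\alpha)}$, and from $U_0$ they are necessary.

This error is the statistical resolution of the model. The proof gives a curve ending at $\theta_*$ on which $h\asymp\rho^\alpha$, so some parameters at distance of order $n^{-1/(2\alpha)}$ from $\mathcal Z$ cannot be reliably tested against $\theta_*$. Appendix C.5 shows that (4) can fail at a non-generic root.

### 2.3 Results for Gaussian mixtures

Let $P=\sum_{j=1}^{k_0}w_j^*\mathcal N(\mu_j^*,\Sigma_j^*)$ on $\mathbb R^d$, with positive weights and distinct components. We fit $\sum_{i=1}^kw_i\mathcal N(\mu_i,\Sigma_i)$ with $k>k_0$, where the positive weights, the means and the positive definite covariances are all free. The update (2) is then the textbook EM algorithm.

Finite Gaussian mixtures are identifiable. So a root is a partition of $\{1,\dots,k\}$ into nonempty clusters $\mathcal C_1,\dots,\mathcal C_{k_0}$, with all components in $\mathcal C_j$ equal to the $j$th true component, together with a *weight split* of each $w_j^*$ among the members of $\mathcal C_j$. Put $r_j:=|\mathcal C_j|$ and $r:=\max_jr_j$, so that $2\le r\le k-k_0+1$. Let $W_1(\theta)$ be the first-order Wasserstein distance between the fitted and the true mixing measures.

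**Theorem 3.** *Fix $d$, $P$, $k$ and a partition.*

*(a) For every weight split, the identifiability exponent is $2r$. The output $\theta^{\hat t}$ of Theorem 1(b) satisfies, for $i\in\mathcal C_j$,*

$$|\mu_i-\mu_j^*|\lesssim\varepsilon^{1/(2r_j)},\qquad|\Sigma_i-\Sigma_j^*|\lesssim\varepsilon^{1/r_j},\qquad\Big|\sum_{i\in\mathcal C_j}w_i-w_j^*\Big|\lesssim\varepsilon.$$

*The estimate of Corollary 1 satisfies $W_1(\hat\theta)\lesssim\varepsilon^{1/(2(k-k_0+1))}$. These bounds hold with the probabilities stated in those results.*

*(b) For almost every weight split, and for every weight split when $d=1$, with probability at least $1-\delta$,*

$$W_1(\theta^t)\lesssim t^{-1/(4r-2)}+\Big(\frac{\log(1/\delta)}n\Big)^{1/(4r)}\qquad\text{for all }\theta^0\in U,\ 1\le t\le\frac{cn}{\log(1/\delta)}.$$

*(c) For almost every weight split, with probability at least $1-\delta$,*

$$W_1(\theta^t)\gtrsim t^{-1/(4r-2)}\qquad\text{for all }\theta^0\in U_0,\ 1\le t\le c\Big(\frac n{\log(1/\delta)}\Big)^{1-1/(2r)}.$$

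See Appendix A.4 for the proof. For $r=k-k_0+1$, the error matches the local minimax rate of [23]. The likelihood of this model is unbounded, yet the runs in (b) and (c) use no penalty and no constraint.

## 3 Analysis of EM

### 3.1 Proof outline

We do not compare sample EM with a population operator. We work with

$$F(\theta):=\frac{dP_\theta}{dP}-1,\qquad L_n(\theta):=-P_n\log(1+F(\theta)).$$

EM never increases $L_n$, and $L_n=0$ on $\mathcal Z$. Fix a root $\theta_*$ and put $\tau_*:=\mathbb E_{\theta_*}T$. EM is invariant under reparameterization, so we may use any local analytic coordinates in which the complete-data Fisher information at $\theta_*$ is the identity. The observed-data score is a conditional expectation of the complete-data score. Hence the observed-data information $\mathcal I:=P[\nabla F\nabla F^\top](\theta_*)$ satisfies $0\preceq\mathcal I\preceq\mathrm{Id}$.

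The first lemma bounds the sampling error in each direction relative to the change that this direction makes to the density.

**Lemma 1.** *There is a ball $\mathbb B_0$ around $\theta_*$ on which $h\asymp\|F\|$ and on which, with probability at least $1-\delta$, for all $\theta$ and all $V\in\mathbb R^D$,*

$$\big|L_n-\tfrac12\|F\|^2\big|\le C(\varepsilon+\|F\|^2)\,\|F\|,\tag{6}$$

$$\big|\partial_VL_n-\langle F,\partial_VF\rangle\big|\le C(\varepsilon+\|F\|^2)\,\|\partial_VF\|,\tag{7}$$

$$|\nabla^2L_n-\mathcal I|+|\tau_n-\tau_*|\le C(\varepsilon+|\theta-\theta_*|).\tag{8}$$

The second says that an EM step is close to a gradient step.

**Lemma 2.** *On the event of Lemma 1, every $\theta$ in a smaller ball has a unique EM update $\theta^+$, which lies in $\mathbb B_0$. With $\xi:=\nabla L_n(\theta)$ and $\zeta:=\varepsilon+|\theta-\theta_*|$,*

$$\theta^+-\theta=-\xi+O(\zeta|\xi|),\qquad L_n(\theta^+)-L_n(\theta)=-|\xi|^2+\tfrac12\xi^\top\mathcal I\xi+O(\zeta|\xi|^2).\tag{9}$$

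*In particular, $|\theta^+-\theta|\asymp|\xi|$ and $L_n(\theta)-L_n(\theta^+)\ge c|\theta^+-\theta|^2$.*

The third is deterministic. Say that $\theta_*$ has *property* $\mathrm D(N)$ if every $\theta$ near $\theta_*$ admits a vector $V$ with

$$\|\partial_VF-F\|\le\tfrac12\|F\|,\qquad|V|\le C\|F\|^{1/N}.\tag{10}$$

**Lemma 3.** *(a) Every root has property $\mathrm D(N)$ for some $N\ge2$. (b) Every generic root has property $\mathrm D(\alpha)$. (c) In the setting of Section 2.3 with $d=1$, every root has property $\mathrm D(2r)$.*

Lemmas 1 and 3(a,b) rest on resolution of singularities. Its use for likelihood ratios, including the division step in Appendix A.1, is due to Watanabe [20]. We apply it also to directional derivatives. Lemma 3(a) follows the proof of the Łojasiewicz inequality by resolution; see Feehan [8]. For an analytic function with an isolated zero, Gwoździewicz [9] showed that the growth exponent determines the gradient exponent. Lemma 3(b) is a counterpart at generic non-isolated zeros, and uses Sard's theorem in a way familiar from equisingularity theory.

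### 3.2 A sub-optimal analysis

An informal calculation shows why (7) matters. Under $\mathrm D(\alpha)$, the gradient of $\frac12\|F\|^2$ has norm at least of order $\|F\|^{2-1/\alpha}$. If we bound the noise in the gradient by $\varepsilon$, we can guarantee progress only until $\|F\|^{2-1/\alpha}\approx\varepsilon$. This gives parameter error $n^{-1/(4\alpha-2)}$. For $\alpha=4$ it is the sub-optimal rate $n^{-1/14}$ noted in [7].

Along the direction $V$ of (10), the signal has order $\|F\|^2$, while by (7) the noise has order $\varepsilon\|F\|$. Progress therefore continues until $\|F\|\approx\varepsilon$, whatever the singularity.

### 3.3 A two-stage analysis for sharp rates

In the first stage, $\|F\|\gg\varepsilon$ and the sample loss obeys a Łojasiewicz inequality. The finite-length argument of [1, 2] gives a rate and keeps the iterates near $\theta_*$. In the second stage, only $O(\varepsilon^2)$ of likelihood remains to be gained, so $t$ further steps move the parameter by $O(\varepsilon\sqrt t)$.

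For the lower bound, we show that a valley $\{L_n\le C\rho^{2\alpha}\}$ traps sample EM down to the statistical radius. Inside the valley there is too little likelihood to gain for the iterates to move quickly. The choice of the valley's height is inspired by the asymptotic critical values of Kurdyka, Mostowski and Parusiński [14].

## 4 Discussion

Near any root, EM attains the parametric Hellinger rate. The cost of a singularity is time, and at generic roots that cost is fixed by the exponent that governs estimation.

The results have several limits. The constants and neighborhoods come from compactness arguments. We do not control their dependence on the dimension or on the true distribution, and the constant $c$ in Corollary 1 may be very small. Roots on the boundary of $\Theta$, such as mixtures with a zero weight, are not covered. For Gaussian mixtures with $d\ge2$, there may be a null set of weight splits at which we obtain the sharp statistical rate but only a time bound of order $n^{1-1/N}$. Finally, the lower bound holds on an open set of initializations. Whether it holds for almost every initialization near a root of a Gaussian mixture is open.

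## A Proofs of main results

The proofs in Appendix C allow the failure probability $\delta$ to be replaced by any fixed fraction of $\delta$, at the cost of larger constants. We use this when intersecting finitely many events.

### A.1 Preliminaries

**Analyticity.** A map into $L^q(P)$ is *analytic* if it is locally an absolutely convergent power series with coefficients in $L^q(P)$. With $\eta_*:=\eta(\theta_*)$,

$$1+F(\theta)=e^{A(\eta_*)-A(\eta(\theta))}\,\mathbb E_{\theta_*}\big[e^{\langle\eta(\theta)-\eta_*,T\rangle}\mid X\big].\tag{11}$$

Since $\eta_*$ is an interior point, $|T|$ has an exponential moment. So the $L^{12}$ norm of $|T|^m$ is at most $C^mm!$. Expanding the exponential shows that $F$ is analytic near $\theta_*$ with values in $L^{12}(P)$. The same holds for $(1+F(\theta))\,\mathbb E_\theta[T\mid X]$.

Absolute convergence gives a function $H\in L^{12}(P)$, $H\ge1$, that dominates these two maps and their derivatives of order at most three on a small ball. By Jensen's inequality in (11), we may also assume $(1+F)^{-1}\le H$ there. All these functions are almost surely continuous in the parameter. Hence identities that hold almost surely for each parameter hold almost surely for all parameters at once.

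**Resolution of singularities.** We use Hironaka's theorem in the following form [4, Section 4].

> Let $g\not\equiv0$ be real-analytic on a connected open set $W\subset\mathbb R^D$. There are a $D$-dimensional analytic manifold $\mathcal M$ and a proper surjective analytic map $\pi:\mathcal M\to W$ such that every point of $\mathcal M$ is the origin of a chart in which $g\circ\pi$ is a monomial times a nowhere vanishing analytic function.

By unique factorization of analytic germs, each analytic factor of $g$ has the same form.

Suppose that $f$ is analytic with values in $L^q(P)$, $q\ge2$, and that $\|f\|^2$ is such a factor. In a chart, $\|f\circ\pi\|\asymp|u^\kappa|$ for some multi-index $\kappa$. The bound $\|f\circ\pi\|\lesssim|u_j|^{\kappa_j}$ forces every Taylor coefficient of $f\circ\pi$ of degree less than $\kappa_j$ in $u_j$ to vanish. Therefore

$$f\circ\pi(u)=u^\kappa a(u),\qquad a\text{ analytic in }L^q(P),\quad a(0)\ne0.\tag{12}$$

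The same holds for maps into a Euclidean space. We always shrink charts so that $\|a\|$ is bounded below and all derivatives that appear are bounded. Since $\pi$ is proper, finitely many charts centered on $\Gamma:=\pi^{-1}(\theta_*)$ cover the preimage of a small ball around $\theta_*$.

### A.2 Proofs of Theorem 1 and Corollary 1

**Proof of Lemma 3(a).** Resolve $g=\|F\|^2$. In a chart centered on $\Gamma$ we have $F\circ\pi=u^\kappa a$ with $\kappa\ne0$. Shrink the chart so that $\|u_j\partial_ja\|\le\|a\|/2$ for all $j$.

Given $\theta=\pi(u)$, choose $j$ to minimize $|u_j|$ among the indices with $\kappa_j\ge1$, and put $V:=\kappa_j^{-1}u_j\partial_j\pi(u)$. By the chain rule,

$$\partial_VF=u^\kappa\big(a+\kappa_j^{-1}u_j\partial_ja\big).\tag{13}$$

This gives the first bound in (10). Also $|V|\lesssim|u_j|\le|u^\kappa|^{1/|\kappa|_1}\lesssim\|F\|^{1/|\kappa|_1}$, where $|\kappa|_1=\sum_j\kappa_j$. Take $N\ge2$ at least as large as each of the finitely many values of $|\kappa|_1$. ∎

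The next lemma is proved in Appendix C.3.

**Lemma 4.** *Fix a compact set $K\subset\Theta$ and a constant $C_1$. With probability at least $1-\delta$, every $\theta\in K$ with $L_n(\theta)\le C_1\varepsilon^2$ satisfies $h(\theta)\lesssim\varepsilon$.*

**Proof of Theorem 1.** We argue under $\mathrm D(N)$ for an arbitrary real $N\ge1$, on the events of Lemmas 1 and 4. Shrink $\mathbb B_0$ so that $\|F\|$ is small on it. Shrink $\mathbb B$ to a ball on which (10) and Lemma 2 apply. By (6),

$$\tfrac14\|F\|^2-C\varepsilon^2\le L_n\le\|F\|^2+C\varepsilon^2\quad\text{on }\mathbb B_0.\tag{14}$$

Let $\omega:=C_1\varepsilon^2$ with $C_1$ large, and put $E:=L_n+\omega$. Then $E\asymp\|F\|^2+\varepsilon^2$.

Suppose that $\theta\in\mathbb B$ and $E(\theta)\ge2\omega$. By (14), $\|F\|^2\ge(C_1-C)\varepsilon^2$, so $E\asymp\|F\|^2$. For the vector $V$ of (10), the bound (7) gives

$$\partial_VL_n\ge\tfrac12\|F\|^2-C(\varepsilon+\|F\|^2)\|F\|\ge\tfrac14\|F\|^2.$$

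Dividing by $|V|$, we obtain

$$|\nabla L_n(\theta)|\ge cE(\theta)^{1-1/(2N)}\qquad\text{whenever }\theta\in\mathbb B\text{ and }E(\theta)\ge2\omega.\tag{15}$$

Write $E_t:=E(\theta^t)$ and $\Delta_t:=\theta^{t+1}-\theta^t$, and consider the steps taken before the first exit from $\mathbb B$. By Lemma 2, $E_{t+1}>0$ and $E_t-E_{t+1}\ge c|\Delta_t|^2$.

*First stage: $E_t\ge2\omega$.* By (15), $|\Delta_t|\ge cE_t^{1-1/(2N)}$, and so $E_t-E_{t+1}\ge cE_t^{2-1/N}$. For $N>1$, convexity gives

$$E_{t+1}^{-1+1/N}-E_t^{-1+1/N}\ge(1-1/N)\,E_t^{-2+1/N}(E_t-E_{t+1})\ge c.$$

Thus $E_t\le Ct^{-N/(N-1)}$, and the stage lasts $O(\varepsilon^{-2+2/N})$ steps. For $N=1$ we get $E_t\le Ce^{-ct}$. In both cases, concavity gives

$$|\Delta_t|\le C\,\frac{E_t-E_{t+1}}{E_t^{1-1/(2N)}}\le C'\big(E_t^{1/(2N)}-E_{t+1}^{1/(2N)}\big).$$

So the path has length $O(E_0^{1/(2N)})$ in this stage.

*Second stage: $E_t<2\omega$.* By monotonicity, the iterates never return to the first stage. Here $h(\theta^t)\lesssim\varepsilon$, and the squared step lengths sum to $O(\varepsilon^2)$.

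By the Cauchy–Schwarz inequality, up to and including the exit time,

$$|\theta^t-\theta^0|\le CE_0^{1/(2N)}+C\varepsilon\sqrt t.$$

If $U$ and $c$ are small and $n_0$ is large, no exit occurs for $t\le c\varepsilon^{-2}$. Since $h\lesssim\sqrt E$, this proves (3).

If $\theta_*$ is isolated, take $\mathbb B$ so small that its closure contains no other root. Then $\|F\|$ is bounded below on the outer half of $\mathbb B$. Since $\|F(\theta^t)\|+|\Delta_t|\lesssim\sqrt{E_0}$, for small $U$ the iterates can neither enter this shell nor jump over it. This completes (a).

For (b), the steps of the first stage have length at least $cn^{-1+1/(2N)}>(\log n)^2/n$, so the rule does not stop there. That stage takes $O(n^{1-1/N})$ steps. In the second stage, at most $C\varepsilon^2n^2/(\log n)^4\le Cn/(\log n)^3$ steps exceed the tolerance. The total is below the horizon, because $\varepsilon^{-2}\ge n/\log n$. So the rule stops in the second stage.

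For (c), all iterates after the first stage satisfy $L_n\le\omega$, because EM is monotone. Apply Lemma 4. ∎

**Proof of Corollary 1.** Apply Theorem 1 with $\mathbb B\subset K$. With probability at least $1-e^{-cm}$, some starting point lies in $U$. That run is not discarded, and its output has $L_n\le\omega$. Hence $L_n(\hat\theta)\le\omega$, and Lemma 4 applies. ∎

### A.3 Proof of Theorem 2(a)

**Generic roots.** The set $\mathcal Z$ is locally the zero set of the analytic function $\|F\|^2$. So the points near which it is an analytic manifold are dense in it [4].

Near such a point, parameterize $\mathcal Z$ analytically by $z(x)$. By Gram–Schmidt, choose an analytic frame $e_i(x)$ of the normal spaces that is orthonormal, with both notions taken in the complete-data Fisher metric. Use the coordinates $(x,y)\mapsto z(x)+\sum_iy_ie_i(x)$. Then $\mathcal Z=\{y=0\}$ and $\rho\asymp|y|$. At any given root, a linear change of $x$ alone makes the complete-data information the identity. Here and in Appendix B we redefine $\rho:=|y|$.

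Resolve $g=\|F\|^2|y|^2$. By (12), in each chart

$$F\circ\pi=u^\kappa a,\qquad y\circ\pi=u^\lambda b,$$

with $a$ and $b$ nowhere zero. Both maps vanish exactly on $S:=\pi^{-1}(\mathcal Z)$, so $\kappa_j\ge1$ if and only if $\lambda_j\ge1$.

Thus $S$ is locally a union of coordinate hyperplanes. Let $S_m$, for $m\ge1$, be the analytic manifold of points at which exactly $m$ of them meet. Call $\theta_*=(x_*,0)$ *generic* if $x_*$ is a regular value of $x\circ\pi$ restricted to each $S_m$. By Sard's theorem, almost every $x_*$ has this property. For an isolated root there is no $x$, and the condition is vacuous. Covering the manifold points of $\mathcal Z$ by countably many such coordinate patches gives the set in the theorem.

**Adapted charts.** Let $\theta_*$ be generic, take a point of $\Gamma\cap S_m$, and now write $u=(u_1,\dots,u_m)$ for the coordinates that define the hyperplanes. By regularity, the differentials of $u$ and of $x\circ\pi$ are linearly independent at this point. We complete these functions to coordinates $(u,x,v)$. In them,

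$$\pi(u,x,v)=(x,\ u^\lambda b),\qquad F\circ\pi=u^\kappa a,\qquad\kappa_j,\lambda_j\ge1.\tag{16}$$

**The exponent.** Let $\alpha$ be the largest ratio $\kappa_j/\lambda_j$ in a finite cover of $\Gamma$ by adapted charts. Put $R:=\rho^\alpha/\|F\|$ off $\mathcal Z$. Then

$$R\circ\pi=\frac{|b|^\alpha}{\|a\|}\prod_j|u_j|^{\alpha\lambda_j-\kappa_j}\tag{17}$$

is bounded, so $\rho^\alpha\lesssim\|F\|\asymp h$ near $\theta_*$.

Conversely, in any adapted chart fix $x=x_*$, $v=0$ and nonzero $u_i$ for $i\ne j$, and let $u_j\to0$. The image curve tends to $\theta_*$, and $\|F\|\asymp\rho^{\kappa_j/\lambda_j}$ along it. Hence $\alpha$ is the least valid exponent, and $\kappa_j\le\alpha\lambda_j$ in every adapted chart. It is rational, and $\alpha\ge1$ because $\|F\|\lesssim\rho$.

**Proof of Lemma 3(b).** In an adapted chart take $V:=\kappa_1^{-1}u_1\partial_{u_1}\pi$. The first bound in (10) follows from (13) as before. By (16), $V$ has no $x$-component, and

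$$|V|=\kappa_1^{-1}|u^\lambda|\,|\lambda_1b+u_1\partial_{u_1}b|\lesssim\rho\lesssim\|F\|^{1/\alpha}.\qquad∎$$

Theorem 2(a), including the case $\alpha=1$, now follows from Appendix A.2 with $N=\alpha$ and from $\rho\lesssim h^{1/\alpha}$. ∎

### A.4 Proof of Theorem 3

For positive weights $w_1,\dots,w_r$ and $a,b\in\mathbb R^r$, let $m_l(a,b)$ be the coefficient of $z^l$ in $\sum_iw_i\exp(a_iz+b_iz^2/2)$. Note that $m_l(sa,s^2b)=s^lm_l(a,b)$.

**Lemma 5.** *For any $r\ge1$ and any positive weights, the map $\mathbf m=(m_1,\dots,m_{2r}):\mathbb R^{2r}\to\mathbb R^{2r}$ has these properties.*

*(i) Its Jacobian is nonsingular wherever the pairs $(a_i,b_i)$ are distinct.*

*(ii) It vanishes only at the origin.*

*(iii) It is surjective.*

See Appendix C.4 for the proof. Part (ii) is the rigidity theorem of [23], where sharpness is shown for Gauss–Hermite weights. We need (i) and (iii) to handle all weights.

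**Expansion of the density.** Fix a root. For $i\in\mathcal C_j$ put $a_i:=\mu_i-\mu_j^*$ and $B_i:=\Sigma_i-\Sigma_j^*$, and let $s_j:=\max_{i\in\mathcal C_j}\max(|a_i|,|B_i|^{1/2})$. Define polynomials $M_{j,l}$, homogeneous of degree $l$ in $z\in\mathbb R^d$, by

$$\sum_{i\in\mathcal C_j}w_i\exp\big(\langle a_i,z\rangle+\tfrac12z^\top B_iz\big)-w_j^*=\sum_{l\ge0}M_{j,l}(z).$$

Let $\phi_i$, $\phi_j^*$ and $p_*$ be the densities of the fitted components, the true components and $P$. Then $F=\sum_jF_j$, where $F_j:=(\sum_{i\in\mathcal C_j}w_i\phi_i-w_j^*\phi_j^*)/p_*$.

The argument of Appendix A.1, applied to a single Gaussian, and the bound $p_*\ge w_j^*\phi_j^*$ show that $F_j$ is analytic in $L^2(P)$. Gaussian densities solve the heat equation, so Taylor expansion gives, for each fixed $q$,

$$F_j=\sum_{l=0}^q\frac{M_{j,l}(-\nabla)\phi_j^*}{p_*}+O(s_j^{q+1})\quad\text{in }L^2(P).\tag{18}$$

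The remainder consists of the monomials of weighted degree above $q$, where entries of $a_i$ have weight one and entries of $B_i$ have weight two.

If $M_{j,1}=\dots=M_{j,2r_j}=0$, then Lemma 5(ii), applied to $(\langle a_i,z\rangle,z^\top B_iz)$ for every $z$, gives $s_j=0$. By compactness of $\{s_j=1\}$ and homogeneity, $\sum_{l=1}^{2r_j}|M_{j,l}|\gtrsim s_j^{2r_j}$ near the root, where $|\cdot|$ is the norm of the coefficient vector.

Polynomial multiples of distinct Gaussian densities are linearly independent, as one sees by comparing growth along a generic line. So the leading terms of (18) with $q=2r_j$, summed over $j$, have norm of order $\sum_{j}\sum_{l\le 2r_j}|M_{j,l}|$. The remainders are of smaller order. Therefore

$$h\asymp\|F\|\asymp\sum_j\sum_{l=0}^{2r_j}|M_{j,l}|\gtrsim\sum_j\big(|M_{j,0}|+s_j^{2r_j}\big).\tag{19}$$

**Part (a).** Near the root, the weights are bounded below and the true atoms are distinct. So both $W_1$ and $\rho$ have the order of $\sum_j|M_{j,0}|+\sum_i(|a_i|+|B_i|)$. Thus (19) gives $\rho^{2r}\lesssim h$ and, with Theorem 1(b), the three stated bounds. The bound for $\hat\theta$ follows by covering $\mathcal Z\cap K$ with finitely many such neighborhoods, since $h$ is bounded below on the rest of $K$.

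To see that $2r$ is the least exponent, take a cluster of size $r$ with the weights of the root. By Lemma 5(iii), there is $(\hat a,\hat b)$ with $\mathbf m(\hat a,\hat b)=(0,\dots,0,-1)$. Here $\hat a\ne0$, since otherwise $\frac18\sum_iw_i\hat b_i^2=m_4\le0$ would give $\hat b=0$ as well. For a unit vector $e$, set $a_i=s\hat a_ie$ and $B_i=s^2\hat b_iee^\top$, and leave the other clusters unchanged. As $s\downarrow0$, we have $\rho\asymp s$, while $h\asymp s^{2r}$ by (19).

**Parts (b) and (c).** The roots with a given partition form a relatively open subset of $\mathcal Z$ and an open subset of an affine space. So the claims for almost every weight split follow from Theorem 2 with $\alpha=2r$. The claim for every split when $d=1$ follows from Appendix A.2 and Lemma 3(c), which we now prove.

**Proof of Lemma 3(c).** Fix a cluster $j$. If $s_j=0$, put $V_j:=0$. Otherwise write $(a_i,B_i)=(s_j\hat a_i,s_j^2\hat b_i)$. The shape $(\hat a,\hat b)$ lies in a compact set that excludes the origin.

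Consider a shape with exactly $q$ distinct pairs. Merge equal pairs and apply Lemma 5(i) and (ii). This shows that $(m_1,\dots,m_{2q})$ is nonzero at this shape and has surjective differential. Both properties persist for nearby shapes and weights.

By a finite cover, every shape therefore has an index $q\le r_j$ and a uniformly bounded vector $(a',b')$ with

$$\sum_{l=1}^{2q}|m_l(\hat a,\hat b)|\ge c,\qquad\partial_{(a',b')}m_l(\hat a,\hat b)=m_l(\hat a,\hat b)\quad(1\le l\le2q).$$

The first relation and (19) give $s_j^{2q}\lesssim\|F\|$. Let $V_j:=(s_ja',s_j^2b')$ act on the means and variances of the cluster. The second relation gives $\partial_{V_j}M_{j,l}=M_{j,l}$ for $1\le l\le2q$. Use (18) to order $2q$. The derivative of its remainder along $V_j$ is also $O(s_j^{2q+1})$, so

$$\partial_{V_j}F=F_j-M_{j,0}\,\phi_j^*/p_*+O(s_j\|F\|).$$

Let $V_0$ change one weight in each cluster $j$ at rate $M_{j,0}$. This preserves the total weight, since $\sum_jM_{j,0}=0$. We have $|V_0|\lesssim\|F\|$ and $\partial_{V_0}F=\sum_jM_{j,0}\phi_j^*/p_*+O(\max_js_j\|F\|)$.

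The vector $V:=V_0+\sum_jV_j$ thus satisfies $\|\partial_VF-F\|\lesssim\max_js_j\|F\|$ and $|V|\lesssim\|F\|+\max_js_j\lesssim\|F\|^{1/(2r)}$. This is (10). ∎

**The table in Section 1.2.** The first three models are submodels of the two-component fit, and each has an isolated root. Put $b:=\sigma^2-1$. In the three cases, (19) shows that $h$ has the order of

$$|b|+|\mu|^2,\qquad|b+2\mu^2|+|\mu|^3,\qquad|b+\mu^2|+\mu^4.$$

The exponents are therefore $2$, $3$ and $4$.

## B Lower bound on the number of iterations

We prove Theorem 2(b) in the coordinates of Appendix A.3. Off $\mathcal Z$, let $e:=\nabla\rho=(0,y/|y|)$, and recall that $R=\rho^\alpha/\|F\|$.

### B.1 Choice of the valley

**Lemma 6.** *There are $\gamma'>\gamma>0$ and $\sigma>0$ with the following properties. Points with $R>\gamma'$ accumulate at $\theta_*$. Every $\theta\notin\mathcal Z$ near $\theta_*$ with $|\log(R/\gamma)|\le\sigma$ admits vectors $V_1,V_2$ such that, uniformly as $\theta\to\theta_*$,*

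$$|V_1-\rho e|=o(\rho),\qquad\|\partial_{V_1}F-\alpha F\|=o(\|F\|),\tag{20}$$

$$|V_2|\lesssim\rho,\qquad\|\partial_{V_2}F\|\lesssim\|F\|,\qquad|\partial_{V_2}\log R|\ge c.\tag{21}$$

*Proof.* By (17), $R\circ\pi$ extends to a continuous function $\tilde R$ near $\Gamma$, which is analytic where it is positive. It is positive at the endpoint of the curve that attains $\alpha$ in Appendix A.3. Hence $\max_\Gamma\tilde R>0$.

Each $\Gamma\cap S_m$ is a manifold. In an adapted chart centered on it, it is the set $\{u=0,\ x=x_*\}$, with coordinates $v$. By Sard's theorem, choose $0<\gamma<\gamma'<\max_\Gamma\tilde R$ such that $\gamma$ is a regular value of $\tilde R$ on each $\Gamma\cap S_m\cap\{\tilde R>0\}$. The first claim follows from the continuity of $\tilde R$.

Take an adapted chart centered at a point of $\Gamma\cap\{\tilde R=\gamma\}$. By (17), $\kappa=\alpha\lambda$ in this chart. By regularity, after shrinking the chart, $|\partial_{v_i}\log\tilde R|\ge c$ for some $i$. Then $V_2:=\partial_{v_i}\pi$ satisfies (21), by (16).

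Choose $j$ to minimize $|u_j|$, and put $V_1:=\lambda_j^{-1}u_j\partial_{u_j}\pi$. By (16),

$$|V_1-\rho e|\lesssim|u_j|\,\rho,\qquad\|\partial_{V_1}F-\alpha F\|\lesssim|u_j|\,\|F\|.$$

Since $|u_j|\lesssim\rho^{1/|\lambda|_1}$, this gives (20).

Finitely many such charts cover the compact, possibly empty, set $\Gamma\cap\{\tilde R=\gamma\}$. If $\sigma$ and the neighborhood of $\theta_*$ are small, these charts contain the preimages of all points in the statement. Otherwise properness would give a limit point in $\Gamma\cap\{\tilde R=\gamma\}$ outside all of them. ∎

### B.2 The valley traps sample EM

Work on the event of Lemma 1, and define $\Lambda:=2\gamma^2L_n/\rho^{2\alpha}$. We claim that for a small ball $\mathbb B$ around $\theta_*$ and a large constant $C_2\ge1$,

$$\theta\in\mathbb B,\quad\rho\ge C_2\varepsilon^{1/\alpha},\quad\Lambda(\theta)\le1\quad\Longrightarrow\quad\Lambda(\theta^+)\le1\ \text{ and }\ \rho_+\ge\rho/2,\tag{22}$$

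where $\rho=\rho(\theta)$ and $\rho_+=\rho(\theta^+)$.

Here $o(1)$ denotes a quantity that can be made uniformly small by shrinking $\mathbb B$ and increasing $C_2$. Since $\|F\|\gtrsim\rho^\alpha$, we have $\varepsilon=o(\|F\|)$. So (6) gives

$$L_n=(\tfrac12+o(1))\|F\|^2,\qquad\Lambda=(1+o(1))(\gamma/R)^2.\tag{23}$$

Thus $\Lambda\le1$ implies $R\ge\gamma e^{-\sigma}$, and so $\|F\|\lesssim\rho^\alpha$. By (7) and Lemma 2, $|\theta^+-\theta|\lesssim\|F\|\lesssim\rho^\alpha$. This is $o(\rho)$ because $\alpha>1$. Hence $\rho_+=(1+o(1))\rho$.

If $R\ge\gamma e^\sigma$, monotonicity of $L_n$ gives $\Lambda(\theta^+)\le(1+o(1))e^{-2\sigma}\le1$. It remains to treat the case $|\log(R/\gamma)|\le\sigma$, in which we show that $\Lambda$ does not increase.

Decompose $\xi=\nabla L_n(\theta)=\xi_ee+\xi_\perp$ with $\xi_\perp\perp e$, and put

$$\beta:=2\alpha L_n/\rho=(\alpha+o(1))\|F\|^2/\rho.$$

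By (7), $\langle\xi,V\rangle=\langle F,\partial_VF\rangle+o(\|F\|^2)$ for $V=V_1$ and $V=V_2$. Taking $V=V_1$ and using (20), we get

$$\xi_e=\beta+o(\beta+|\xi|).\tag{24}$$

For $V=V_2$, the identity $\partial_V\log R=\alpha\langle e,V\rangle/\rho-\langle F,\partial_VF\rangle/\|F\|^2$ gives

$$\langle\beta e-\xi,V_2\rangle=\|F\|^2\big(\partial_{V_2}\log R+o(1)\big).$$

By (21), $|\xi-\beta e|\gtrsim\beta$, and therefore $|\xi-\beta e|\gtrsim\beta+|\xi|$. Together with (24), this yields

$$|\xi_\perp|\gtrsim\beta+|\xi|.\tag{25}$$

Next, $F(x,0)=0$ implies $\|F(\theta)-\rho\,\partial_eF(\theta_*)\|=o(\rho)$. Since $\|F(\theta)\|=o(\rho)$, we obtain $e^\top\mathcal Ie=\|\partial_eF(\theta_*)\|^2=o(1)$. As $0\preceq\mathcal I\preceq\mathrm{Id}$, it follows that $\xi^\top\mathcal I\xi\le|\xi_\perp|^2+o(|\xi|^2)$. Now (9) gives

$$L_n(\theta^+)\le L_n(\theta)-\xi_e^2-\tfrac12|\xi_\perp|^2+o(|\xi|^2).$$

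On the other hand, $\rho^{2\alpha}$ is a convex function of $(x,y)$, so

$$L_n(\theta)\,(\rho_+/\rho)^{2\alpha}\ge L_n(\theta)+\beta\langle e,\theta^+-\theta\rangle=L_n(\theta)-\beta\xi_e+o(\beta|\xi|).$$

Subtracting, and using (24) and (25),

$$L_n(\theta^+)-L_n(\theta)(\rho_+/\rho)^{2\alpha}\le\xi_e(\beta-\xi_e)-\tfrac12|\xi_\perp|^2+o\big((\beta+|\xi|)^2\big)\le0.$$

This says that $\Lambda(\theta^+)\le\Lambda(\theta)$, and proves (22).

### B.3 Proof of Theorem 2(b)

Apply Theorem 1(a) with the ball $\mathbb B$ of (22). Let $U_0$ be an open ball whose closure lies in $\{\theta\in U\setminus\mathcal Z:R(\theta)>\gamma'\}$. For $\mathbb B$ small and $n_0$ large, (23) gives $\Lambda\le1$ on $U_0$.

Fix $1\le t\le c\varepsilon^{-2+2/\alpha}$. The iterates up to time $t$ lie in $\mathbb B$. Put $\varrho:=c_0t^{-1/(2\alpha-2)}$, where $c_0<\inf_{U_0}\rho$ is small. Given $c_0$, choose $c$ so small that $\varrho\ge C_2\varepsilon^{1/\alpha}$.

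If $\rho(\theta^t)>\varrho$, we are done. Otherwise let $s\in\{1,\dots,t\}$ be the first time at which $\rho(\theta^s)\le\varrho$. By (22) and induction, $\Lambda(\theta^s)\le1$ and $\rho(\theta^s)\ge\varrho/2$. Hence $L_n(\theta^s)\lesssim\varrho^{2\alpha}$. By (14), $L_n(\theta^t)\ge-C\varepsilon^2\ge-C\varrho^{2\alpha}$. Lemma 2 and the Cauchy–Schwarz inequality give

$$|\theta^t-\theta^s|\le C\sqrt{t\,\big(L_n(\theta^s)-L_n(\theta^t)\big)}\le C'\sqrt t\,\varrho^\alpha=C'c_0^{\alpha-1}\varrho.$$

The constant $C'$ does not depend on $c_0$. For small $c_0$ the right side is at most $\varrho/4$, and then $\rho(\theta^t)\ge\varrho/4$. ∎

## C Proofs of auxiliary results

### C.1 Proof of Lemma 1

We use the Fuk–Nagaev inequality [16]: for $g\in L^4(P)$ and $z>0$,

$$\Pr\big(|(P_n-P)g|>z\|g\|_4/\sqrt n\big)\le2e^{-cz^2}+\frac C{nz^4},\tag{26}$$

with universal constants.

**Lemma 7.** *Let $f$ be analytic with values in $L^q(P)$, $q\ge4$, on a connected open set containing a compact set $K$. There is $H'\in L^q(P)$ with $|f(s)|\le\|f(s)\|H'$ for all $s\in K$. With probability at least $1-\delta$, $|(P_n-P)f(s)|\le C\varepsilon\|f(s)\|$ for all $s\in K$.*

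*Proof.* Assume $f\not\equiv0$ and resolve $\|f\|^2$. Cover $\pi^{-1}(K)$ by finitely many cubes $\{|u|_\infty<b\}$ on which (12) holds with $\|a(u)\|\ge c$. Take the cubes so small that

$$a(u)=\sum_\nu a_\nu u^\nu,\qquad\sum_\nu\|a_\nu\|_q(2b)^{|\nu|_1}<\infty.$$

On such a cube, $|u^\kappa|\le\|f\circ\pi\|/c$. So we may take $H'$ to be the sum over the cubes of $c^{-1}\sum_\nu|a_\nu|b^{|\nu|_1}$.

For $z\ge1$, apply (26) to each $a_\nu$ with $2^{|\nu|_1}z$ in place of $z$. Outside an event of probability at most $Ce^{-cz^2}+C/(nz^4)$,

$$\sup_u|(P_n-P)a(u)|\le\frac z{\sqrt n}\sum_\nu\|a_\nu\|_4(2b)^{|\nu|_1}.$$

Take $z$ to be a large multiple of $\sqrt{\log(1/\delta)}$. Since $\delta\ge1/n$, the failure probability is below any prescribed fixed fraction of $\delta$. Multiplying by $|u^\kappa|$ finishes the proof. ∎

Apply Lemma 7 to the $L^{12}$-valued maps $F(\theta)$ and $(\theta,V)\mapsto\partial_VF(\theta)$, for $\theta$ in a small closed ball and $|V|\le1$. Enlarging the function $H$ of Appendix A.1, we obtain

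$$|F|\le\|F\|H,\qquad|\partial_VF|\le\|\partial_VF\|H.$$

Since $PF=P\partial_VF=0$, we also obtain $|P_nF|\lesssim\varepsilon\|F\|$ and $|P_n\partial_VF|\lesssim\varepsilon\|\partial_VF\|$.

Next apply Lemma 7 to the $L^6$-valued maps $F^2$ and $F\partial_VF$. With the envelope bounds, this gives

$$|(P_n-P)F^2|\lesssim\varepsilon\|F\|^2,\qquad|(P_n-P)(F\partial_VF)|\lesssim\varepsilon\|F\|\|\partial_VF\|.$$

By Chebyshev's inequality and $\delta\ge1/n$, we may also assume $P_nH^6\le C$. All bounds extend to arbitrary $V$ by homogeneity.

Now (6) and (7) follow from $(1+F)^{-1}\le H$ and the identities

$$-\log(1+F)=-F+\frac{F^2}2-\int_0^F\frac{s^2\,ds}{1+s},\qquad-\frac{\partial_VF}{1+F}=-\partial_VF+F\partial_VF-\frac{F^2\partial_VF}{1+F}.$$

Similarly, $(\sqrt{1+F}-1)^2=F^2/4+O(|F|^3)$ and $P|F|^3\lesssim\|F\|^3$ give $h\asymp\|F\|$.

For (8), note that $\nabla^2L_n(\theta_*)$ and $\tau_n(\theta_*)$ are empirical means of functions in $L^4(P)$, with expectations $\mathcal I$ and $\tau_*$. So (26) gives (8) at $\theta_*$. The third derivatives of $\log(1+F)$ and the first derivatives of $\mathbb E_\theta[T\mid X]$ are bounded by $CH^6$. This extends (8) to the ball. ∎

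### C.2 Proof of Lemma 2

Put $\tau:=\tau_n(\theta)$, and let $Q(\theta')$ be the objective in (2). By (8), $|\tau-\tau_*|\lesssim\zeta$.

The function $A$ is convex, $\nabla A(\eta_*)=\tau_*$, and $\nabla^2A(\eta_*)\succ0$ by minimality. Hence, with $s:=|\eta(\theta')-\eta_*|$,

$$Q(\theta')-Q(\theta_*)\le s|\tau-\tau_*|-c\min(s,s^2)\qquad\text{for all }\theta'\in\Theta.$$

For small $\zeta$, the inequality $Q(\theta')\ge Q(\theta_*)$ therefore forces $s\lesssim\zeta$. Since $\eta$ is an embedding, it forces $|\theta'-\theta_*|\lesssim\zeta$. So maximizers exist, and they all lie in a ball of radius $C\zeta$ around $\theta_*$ that also contains $\theta$.

On this ball,

$$\nabla^2Q=-D\eta^\top\nabla^2A(\eta)\,D\eta+\langle D^2\eta,\ \tau-\nabla A(\eta)\rangle=-\mathrm{Id}+O(\zeta).$$

Thus the maximizer $\theta^+$ is unique. Differentiating (11) gives Fisher's identity $\nabla Q(\theta)=-\xi$. Together with $\nabla Q(\theta^+)=0$, this proves the first part of (9). The second part follows from Taylor's formula and (8). The last claims follow from $\mathcal I\preceq\mathrm{Id}$. ∎

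### C.3 Proof of Lemma 4

Cover $\mathcal Z\cap K$ by finitely many open balls on which (14) and $h\asymp\|F\|$ hold. The claim holds on these balls.

Let $\theta_0\in K$ lie outside them. Since $\eta(\theta_0)$ is an interior point, $\sup_{\theta\in O}(1+F(\theta))$ is integrable for a small ball $O$ around $\theta_0$. Since $\theta_0$ is not a root, $P\sqrt{1+F(\theta_0)}<1$. By dominated convergence, $q:=P\sup_{\theta\in O}\sqrt{1+F(\theta)}<1$ for small $O$. Markov's inequality gives

$$\Pr\big(\inf_OL_n<c\big)\le e^{nc/2}q^n,$$

which is exponentially small for small $c>0$. Finitely many such balls cover the rest of $K$. For large $n$, with the required probability, $L_n\ge c>C_1\varepsilon^2$ on all of them. ∎

### C.4 Proof of Lemma 5

The proof of (i) uses Sturm's observation that the heat flow destroys multiple zeros. A related zero count appears in [13].

Let $\psi_l(a,b)$ be the coefficient of $z^l$ in $\exp(az+bz^2/2)$. Then $\partial_a\psi_l=\psi_{l-1}$ and $\partial_b\psi_l=\frac12\partial_a^2\psi_l$.

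**(i)** Suppose that the Jacobian is singular at $r$ distinct pairs. Then some nontrivial combination $\sum_{l=1}^{2r}c_l\psi_l$ has zero gradient at each pair. Its $a$-derivative $f:=\sum_lc_l\psi_{l-1}$ solves the heat equation and satisfies $f=\partial_af=0$ at each pair. It has degree at most $2r-1$ in $a$, with a nonzero leading coefficient that does not depend on $b$.

Let $\nu(b)$ be the number of real zeros of $f(\cdot,b)$, counted with multiplicity. Let $a_0$ be a real zero of $f(\cdot,b_0)$ of multiplicity $q$. We have

$$f(a_0+a,b_0+b)=\sum_{l\ge q}\partial_a^lf(a_0,b_0)\,\psi_l(a,b),$$

since both sides are polynomial solutions of the heat equation that agree at $b=0$. So, as $b\to0^\pm$, the polynomial $y\mapsto|b|^{-q/2}f(a_0+|b|^{1/2}y,\,b_0+b)$ tends to a nonzero multiple of $\psi_q(y,\pm1)$.

The Hermite polynomial $\psi_q(\cdot,-1)$ has $q$ simple real zeros. The zeros of $\psi_q(\cdot,1)$ are these numbers multiplied by $\mathrm i$. Hence the $q$ zeros near $a_0$ are all real just before time $b_0$, and exactly $q\bmod2$ of them are real just after. Non-real zeros stay non-real near $b_0$.

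Thus $\nu$ is nonincreasing, and each multiple real zero lowers it by at least two. The $r$ pairs lower it by at least $2r$ in total. This contradicts $0\le\nu\le2r-1$.

**(ii)** Suppose that $\mathbf m(a,b)=0$. Merge equal pairs, adding their weights, so that $q\le r$ distinct pairs remain. Homogeneity gives

$$\sum_i(a_i\partial_{a_i}+2b_i\partial_{b_i})m_l=l\,m_l=0\qquad(1\le l\le2q).$$

By (i) for the merged system, $a=b=0$.

**(iii)** By (ii) and homogeneity, $\mathbf m$ is proper, so it maps closed sets to closed sets. The set $\mathcal E$ on which two pairs coincide is a finite union of subspaces of codimension two. Hence $\mathbf m(\mathcal E)$ is a closed semialgebraic set of codimension at least two, and its complement $\Omega$ is connected and dense.

The intersection of the image of $\mathbf m$ with $\Omega$ is closed in $\Omega$. By (i), it is also open and nonempty. So the image contains $\Omega$. Being closed, it equals $\mathbb R^{2r}$. ∎

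### C.5 Genericity cannot be dropped

Fix an integer $q\ge2$. For $\theta=(x,y)\in\mathbb R^2$, put $f(\theta):=\big(y(y-x^q),\ y^2/100\big)$. Let the complete data be $\mathcal N((\theta,f(\theta)),I_4)$, let the last two coordinates be observed, and let $P=\mathcal N(0,I_2)$. Then $\mathcal Z=\{y=0\}$ and $h\asymp|f|$ near the origin, where the identifiability exponent is $2$.

For fixed $t$, as $n\to\infty$, the sample iterates converge in probability to those of

$$\theta^+=\arg\min_{\theta'}\big\{|\theta'-\theta|^2+|f(\theta')|^2\big\}.$$

This iteration satisfies $|\theta^+-\theta|^2\le|f(\theta)|^2-|f(\theta^+)|^2$. Start it at $(s,s^q)$ with $s>0$ small. Then $|f(\theta^t)|$ and every step length are at most $s^{2q}/100$, and $|\theta^t-\theta^0|\le\sqrt t\,s^{2q}$.

For $t\le cs^{2-4q}$ we therefore have $x^q\ge s^q/2$. Under this condition, $|f|\ge s^{2q}/32$ on the strip $s^q/8\le y\le s^q/4$. The iterates can neither enter this strip nor jump over it. So at a time $t\asymp s^{2-4q}$,

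$$\rho(\theta^t)\ge s^q/4\asymp t^{-q/(4q-2)}.$$

As $s\to0$, this exceeds every constant multiple of the rate $t^{-1/2}$ in (4).
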